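\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Minimax optimality of the maximum likelihood estimator\\ in high-dimensional Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
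\maketitle

\begin{abstract}
Finite Gaussian mixtures are usually fitted by maximum likelihood. We study the accuracy of the maximum likelihood estimator (MLE) when the dimension $d$ may be comparable to the sample size $n$, and when the components may overlap or have arbitrarily small weights. For location mixtures with $k$ components and means of norm at most $R\geq e$, we show that its squared Hellinger error is $O(kd\log(kR)/n)$. For fixed $k$ and $R$ this is the minimax rate, which answers a question of Doss, Wu, Yang and Zhou. We then let the means be unbounded, and show that for $d\geq2$ the MLE remains minimax optimal, up to a factor depending only on $k$. In contrast, it can be polynomially suboptimal as an estimator of the mixing distribution. The proofs replace bracketing by a truncated expansion of the likelihood and, for unbounded means, PAC-Bayes smoothing of an auxiliary process. They also give the rate $m\log(eL)/n$ in every model whose densities are polynomials of degree $L$ in $m$ parameters.
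\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Gaussian mixture is a basic example of a model to which classical likelihood theory does not apply: its parameters are not identifiable, and its Fisher information degenerates when two components merge or when a weight vanishes. This paper is about the behavior of the MLE when these degeneracies are combined with a large dimension.

\subsection{Problem setting and main questions}

Let $\ph$ be the standard Gaussian density on $\R^d$, and let $\ph_\mu=\ph(\cdot-\mu)$. For $k\geq1$ and $R\in[e,\infty]$, denote by $\G_k(R)$ the set of probability measures on $\R^d$ with at most $k$ atoms, all of norm at most $R$. A \emph{mixing distribution} $\Gamma=\sum_{j=1}^kw_j\delta_{\mu_j}$ in this set defines the density
\[
p_\Gamma=\sum_{j=1}^kw_j\ph_{\mu_j}.
\]
We impose no separation between the means $\mu_j$ and no lower bound on the weights $w_j$. Given i.i.d.\ observations $X_1,\dots,X_n$ with density $p^*$, the MLE is any measurable choice of
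\begin{equation}\label{eq:mle}
\wh\Gamma_n\in\mathop{\mathrm{arg\,max}}_{\Gamma\in\G_k(R)}\Lambda_n(p_\Gamma),
\qquad\text{where}\qquad
\Lambda_n(q)=\sum_{i=1}^n\log\frac{q(X_i)}{p^*(X_i)}.
\end{equation}
The maximizers do not depend on the normalization by $p^*$. They exist also for $R=\infty$, since projecting the means on the convex hull of the data cannot decrease the likelihood.

We measure the error on the density by the squared Hellinger distance $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$, and the error on the mixing distribution by the Wasserstein distance $W_1$. Assuming that $p^*=p_{\Gamma^*}$ with $\Gamma^*\in\G_k(R)$, we ask:
\begin{enumerate}
\item \emph{Density}: Is $p_{\wh\Gamma_n}$ minimax optimal in every dimension?
\item \emph{Mixing distribution}: Is $\wh\Gamma_n$ minimax optimal in every dimension?
\end{enumerate}

\subsection{Existing results}

\paragraph{Minimax rates.}
The benchmarks are due to Doss, Wu, Yang and Zhou~\cite{DWYZ}. For fixed $k\geq2$ and $R<\infty$, and for all $n\geq d$, they show that the minimax errors are of order
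\begin{equation}\label{eq:minimax}
\sqrt{d/n}\quad\text{for }H,
\qquad\qquad
(d/n)^{1/4}+n^{-1/(4k-2)}\quad\text{for }W_1 .
\end{equation}
The first rate is attained by a Le Cam--Birg\'e estimator built from pairwise tests, and the second by dimension reduction followed by a method of moments. In their concluding discussion, they leave open whether the MLE attains the optimal rate of density estimation. They also point to unbounded means and to a growing number of components as further directions.

\paragraph{Guarantees for the MLE.}
The usual analysis of the MLE relies on bracketing entropy~\cite{WS}. For Gaussian mixtures~\cite{GW,GV,MM}, it gives a squared Hellinger error of order $kd\log(nd)/n$ when $R$ is fixed. To our knowledge, this is the best available bound that is uniform over the model and explicit in the dimension.

The logarithm has two sources. The factor $\log n$ comes from covering the whole model instead of a neighborhood of $p^*$. Gassiat and van Handel~\cite{GvH} remove it by a local bracketing bound, whose constants depend on $\Gamma^*$ and $d$. The factor $\log d$ comes from the brackets themselves. The densities $\ph_\mu$ with $\|\mu\|\leq\eps$ are within Hellinger distance $\eps$ of each other, but their upper envelope is about $\ph(x)e^{\eps\|x\|}$, and $\|x\|$ is typically of order $\sqrt d$.

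\paragraph{The nonparametric MLE.}
Sharp results were recently obtained in fixed dimension, when the number of components is unrestricted. Chen and Wu~\cite{CW} determine the minimax Hellinger rate for compactly supported mixing distributions. For sub-Gaussian mixing distributions, optimality of the nonparametric MLE is proved by Hundrieser and Manole~\cite{HM} for $d=1$, and by Wang and Li~\cite{WL} for general fixed $d$, where the rate is $(\log n)^d/n$. These results do not address a dimension that grows with $n$.

\subsection{Summary of contributions}

\paragraph{Density estimation.}
We answer the first question positively. Theorem~\ref{thm:bounded} shows that, with probability at least $1-e^{-t}$,
\[
H^2(p_{\wh\Gamma_n},p^*)\leq C\,\frac{kd\log(kR)+t}{n},
\]
where $C$ is a universal constant. This settles the problem left open in~\cite{DWYZ}, and the bound is nearly linear in $k$. Theorem~\ref{thm:unbounded} shows that $\log(kR)$ can be replaced by $\log\log(16n/d)$, also when $R=\infty$. For $k,d\geq2$, the smaller of these two bounds is the minimax rate for all $R$ and $n\geq kd$, up to a factor depending only on $k$ (Corollary~\ref{cor:minimax}).

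\paragraph{Mixing distribution.}
The answer to the second question is negative. For $k\geq4$ and a large enough constant $R$, Theorem~\ref{thm:mixing} shows that the Wasserstein error of the MLE can exceed a multiple of $(d/n)^{1/(4\lfloor k/2\rfloor)}$.

\paragraph{Method.}
For unbounded means, we borrow an idea used by Chardon, Lerasle and Mourtada~\cite{CLM} to remove logarithmic factors in logistic regression. The PAC-Bayes inequality controls averages of a process under ``posterior'' distributions, at the cost of their divergence from a fixed ``prior''. They apply it to an auxiliary process, designed together with the posteriors so that its averages bound the process of interest, and they localize the prior near the true parameter.

We use two constructions, of which the second follows this scheme. To handle degeneracies, we truncate an expansion of the likelihood, and use signed posteriors that reproduce the truncation exactly. To handle components far from the true ones, we use inflated Gaussian densities and uniform posteriors. The first construction is not specific to mixtures, and gives a bound for all polynomial models (Theorem~\ref{thm:poly}).

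\subsection{Additional related work}

\paragraph{Mixtures and singular models.}
Sample compression learns Gaussian mixtures in total variation at rates that are optimal up to logarithmic factors~\cite{ABH}. The EM algorithm is optimal up to logarithmic factors in the symmetric two-component model~\cite{WZ}. In dimension one, the maximal log-likelihood ratio diverges when the means are unbounded~\cite{Har}, at the rate $\log\log n$~\cite{LS}. An asymptotic theory of singular analytic models, for a fixed true distribution, is developed in~\cite{Wat}.

\paragraph{Origin of the tools.}
PAC-Bayes smoothing of empirical processes goes back to Audibert and Catoni~\cite{AC}, and versions with the $\chi^2$ divergence appear in~\cite{BGLR}. The use of square roots of likelihood ratios is classical~\cite{BC,Zha}. Our priors are the optimal designs of Kiefer and Wolfowitz~\cite{KW}. Barvinok~\cite{Bar} compares suprema of polynomials with their averages by a similar dimension count. Truncated likelihood ratios are familiar from the low-degree method in testing~\cite{KWB}. The comparison of moments in Lemma~\ref{lem:hermite} follows~\cite{WY,DWYZ}, and our lower bounds use the standard second moment method~\cite{IS}.

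\subsection{Outline and notation}

\paragraph{Paper outline.}
Section~\ref{sec:results} states the results, and Section~\ref{sec:scheme} states the estimates on which they rest. The two smoothing arguments are carried out in Section~\ref{sec:smoothing}, and the other estimates are proved in Section~\ref{sec:estimates}. Section~\ref{sec:proofs} deduces the main results.

\paragraph{Notation.}
The letters $c,C$ denote positive universal constants, which may change from line to line. We write $\|\cdot\|$ for the Euclidean norm of a vector or a tensor, $B(u,a)$ for a closed ball, and $\KL$ for the relative entropy. The norms $\|\cdot\|_s$ are taken with respect to the dominating measure of the model, and $\|\cdot\|_{s,\ph}$ with respect to the standard Gaussian measure. We use $H$ for all nonnegative integrable functions, and recall that $H^2(p,q)\leq\|p-q\|_1$. For probability densities, $\int\sqrt{pq}=1-H^2(p,q)/2$.

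\section{Main results}\label{sec:results}

\subsection{Bounded means}

Our first result bounds the log-likelihood ratio over the whole model. It makes no assumption on the density of the observations.

\begin{theorem}\label{thm:bounded}
Let $k,d,n\geq1$ and $R\in[e,\infty)$, and let $p^*$ be any density on $\R^d$. For every $t\geq0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:bounded}
\sup_{\Gamma\in\G_k(R)}\Big\{\Lambda_n(p_\Gamma)+\frac n2H^2(p_\Gamma,p^*)\Big\}\leq Ckd\log(kR)+2t .
\end{equation}
In particular, if $p^*=p_{\Gamma^*}$ with $\Gamma^*\in\G_k(R)$, then on the same event
\[
H^2(p_{\wh\Gamma_n},p^*)\leq\frac{2Ckd\log(kR)+4t}{n}.
\]
\end{theorem}

The second bound follows from the first because $\Lambda_n(p_{\wh\Gamma_n})\geq\Lambda_n(p^*)=0$. It therefore holds for every $\Gamma\in\G_k(R)$ whose likelihood is at least that of $\Gamma^*$, such as the MLE over any submodel containing $\Gamma^*$. For fixed $k$ and $R$, it matches the first rate in~\eqref{eq:minimax}.

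The theorem also covers misspecified models. Indeed, $\Lambda_n(p_{\wh\Gamma_n})\geq\Lambda_n(p_\Gamma)$ and $\E\Lambda_n(p_\Gamma)=-n\KL(p^*\|p_\Gamma)$ for each $\Gamma\in\G_k(R)$. Integrating~\eqref{eq:bounded} over $t$ thus gives
\[
\E H^2(p_{\wh\Gamma_n},p^*)\leq2\inf_{\Gamma\in\G_k(R)}\KL(p^*\|p_\Gamma)+C\,\frac{kd\log(kR)}n .
\]

\subsection{Unbounded means}

In practice, the likelihood is often maximized with no constraint on the means. The next result shows that the dependence on $R$ saturates.

\begin{theorem}\label{thm:unbounded}
Let $n\geq kd$, and let $p^*=p_{\Gamma^*}$ with $\Gamma^*\in\G_k(\infty)$. For every $t\geq0$, with probability at least $1-e^{-t}$,
\[
\sup_{\Gamma\in\G_k(\infty)}\Big\{\Lambda_n(p_\Gamma)+\frac n4H^2(p_\Gamma,p^*)\Big\}\leq Ckd\log\log\frac{16n}d+4t .
\]
\end{theorem}

A standard testing argument shows that no estimator has a better dependence on $R$, $d$ and $n$.

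\begin{corollary}\label{cor:minimax}
Let $k,d\geq2$, $n\geq kd$ and $R\in[e,\infty]$, and set $\lambda=\min\{\log R,\log\log(16n/d)\}$. Then
\[
c\,\frac{d\lambda}n
\leq\inf_{\wh p}\sup_{\Gamma^*\in\G_k(R)}\E H^2(\wh p,p_{\Gamma^*})
\leq\sup_{\Gamma^*\in\G_k(R)}\E H^2(p_{\wh\Gamma_n},p_{\Gamma^*})
\leq C\,\frac{kd(\lambda+\log k)}n,
\]
where the infimum is over all density estimators.
\end{corollary}

We do not determine the exact dependence on $k$. We also make no claim about the cost of computing the MLE.

\subsection{Estimation of the mixing distribution}

Optimality for the density does not carry over to the parameters.

\begin{theorem}\label{thm:mixing}
For every $k\geq4$, there is a constant $C_k$ with the following property. If $R\in[C_k,\infty]$, $d\geq3$ and $n\geq C_kd$, then there is $\Gamma^*\in\G_k(e)$ such that, with probability at least $1/2$, every maximizer in~\eqref{eq:mle} satisfies
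\[
W_1(\wh\Gamma_n,\Gamma^*)\geq\frac1{2k^2}\Big(\frac dn\Big)^{1/(4\lfloor k/2\rfloor)} .
\]
\end{theorem}

This is polynomially larger than the second rate in~\eqref{eq:minimax} whenever $d\asymp n^a$ with $5/9<a<1$. For example, if $k=4$ and $d\asymp n^{2/3}$, the lower bound is of order $n^{-1/24}$, while the minimax rate is $n^{-1/14}$. The reason is that a light component placed at distance $b$ can gain about $d\log b$ in log-likelihood by fitting noise. The MLE spends an atom in this way, and has too few left to resolve the true ones.

\subsection{Polynomial models}

The argument behind Theorem~\ref{thm:bounded} takes its simplest form when the density is a polynomial in the parameter.

\begin{theorem}\label{thm:poly}
Let $\Theta\subset\R^m$ be any nonempty set, and let $p^*$ and $p_\theta$, $\theta\in\Theta$, be probability densities on a $\sigma$-finite measure space. Assume that, for every $x$, the map $\theta\mapsto p_\theta(x)$ is a polynomial of degree at most $L\geq1$. For every $t\geq0$, with probability at least $1-e^{-t}$,
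\[
\sup_{\theta\in\Theta}\Big\{\Lambda_n(p_\theta)+\frac n2H^2(p_\theta,p^*)\Big\}\leq Cm\log(eL)+2t .
\]
\end{theorem}

The theorem requires no identifiability, no compactness and no bound on likelihood ratios. For example, probability matrices of size $a\times a$ and rank at most $r$ form such a model, with $m=2ar$ and $L=2$. The MLE therefore learns them to Hellinger accuracy $\eps$ from $O(ar/\eps^2)$ observations. This matches the lower bound of Jain and Orlitsky~\cite{JO}, whose polynomial-time algorithm uses an additional factor $\log^2(r/\eps)$.

\section{Proof scheme and main lemmas}\label{sec:scheme}

\subsection{Smoothing a localized likelihood}

Consider first a polynomial model. We will see that polynomials of degree $D$ in $m$ variables can be smoothed with no error, at a cost of $\log\binom{m+D}{m}$ in divergence. The likelihood has degree $nL$, so smoothing it directly costs about $m\log(nL/m)$.

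To remove $n$ from the logarithm, we expand the likelihood ratio in powers of $p_\theta-p^*$. At Hellinger distance $\delta$ from $p^*$, only the terms of order $O(n\delta^2)$ matter. Their sum is our auxiliary process. Smoothing it costs about $m\log(n\delta^2L/m)$, which no longer involves $n$ when $\delta^2$ is of order $m/n$.

The next proposition makes this precise. It allows power series in place of polynomials, and functions whose mass is not exactly one.

\begin{proposition}\label{prop:main}
Let $p^*$ be a density on a $\sigma$-finite measure space. Let $\Theta\subset\R^m$ be nonempty, let $\Delta:\Theta\to[0,\infty)$ and $\eta\geq0$, and let $\kappa,L$ be positive integers. For $\theta\in\Theta$ and $\ell\geq1$, let $q_\theta\geq0$ and $g_{\ell,\theta}$ be real measurable functions. Assume that, for every $x$, the map $\theta\mapsto q_\theta(x)$ is continuous and $\theta\mapsto g_{\ell,\theta}(x)$ is a polynomial of degree at most $\ell L$. Assume also that, for every $\theta\in\Theta$:
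\begin{itemize}
\item[\textup{(a)}] $\int\sqrt{q_\theta p^*}\leq1-\Delta(\theta)+\eta$;
\item[\textup{(b)}] $\sum_{\ell\geq1}4^\ell\|g_{\ell,\theta}\|_1<\infty$, and $q_\theta=p^*+\sum_{\ell\geq1}g_{\ell,\theta}$ almost everywhere;
\item[\textup{(c)}] $\|p^*+\sum_{\ell\geq1}z^\ell g_{\ell,\theta}\|_1\leq1+\kappa(\Delta(\theta)+\eta)$ for every complex $z$ with $|z|=4$.
\end{itemize}
Then, for every $t\geq0$, with probability at least $1-e^{-t}$,
\[
\sup_{\theta\in\Theta}\{\Lambda_n(q_\theta)+n\Delta(\theta)\}\leq2m\log(13\kappa L)+4n\eta+2t+6 .
\]
\end{proposition}

Condition (c) will be checked with the following lemma. Its point is that extrapolating from $p^*$ through $p$ increases the total mass only to second order in the Hellinger distance.

\begin{lemma}\label{lem:mass}
Let $p$ be a probability density, let $G$ be a complex integrable function, and let $|z|=4$. Then
\[
\|p^*+z(p-p^*)+G\|_1\leq1+800H^2(p,p^*)+\|G\|_1 .
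\]
If $p>0$ and $\int G=0$, the same bound holds with $\|G\|_1$ replaced by $32\|G/\sqrt p\|_2^2$.
\end{lemma}

\subsection{Polynomial expansion of mixtures}

To apply Proposition~\ref{prop:main} to mixtures, we use the Hermite expansion
\[
\frac{\ph_\mu(x)}{\ph(x)}=e^{\ip\mu x-\|\mu\|^2/2}=\sum_{r\geq0}h_r(\mu,x),
\]
where $h_r(\mu,x)$ is a homogeneous polynomial of degree $r$ in $\mu$. We recall some standard facts~\cite[Chapters~3 and~5]{Jan}. The series converges pointwise and in $\|\cdot\|_{2,\ph}$, and
\begin{equation}\label{eq:orth}
\int h_r(\mu,x)h_s(\mu',x)\ph(x)\,\di x=\mathbf 1\{r=s\}\frac{\ip\mu{\mu'}^r}{r!}.
\end{equation}
Moreover, for fixed $r$, every linear combination $u$ of the functions $h_r(\mu,\cdot)$ satisfies the hypercontractive inequality $\|u\|_{4,\ph}\leq3^{r/2}\|u\|_{2,\ph}$.

The next lemma shows that the high-order terms in a difference of two mixtures are small \emph{relative to their Hellinger distance}. This is why the degree $L$ can be chosen independently of $n$ and $d$.

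\begin{lemma}\label{lem:hermite}
Let $R\in[e,\infty)$ and $\Gamma,\Gamma'\in\G_k(R)$. Define
\[
u_r(x)=\int h_r(\mu,x)\,(\Gamma-\Gamma')(\di\mu),\qquad M_r=\int\mu^{\otimes r}\,(\Gamma-\Gamma')(\di\mu).
\]
Then
\begin{align}
\|\ph u_r/\sqrt{p_\Gamma}\|_2&\leq e^{3R^2/4}\,3^{r/2}\,\|M_r\|/\sqrt{r!}&&\text{for all }r\geq1,\label{eq:herm-abs}\\
\|\ph u_r/\sqrt{p_\Gamma}\|_2&\leq8^{-r}H(p_\Gamma,p_{\Gamma'})&&\text{for all }r\geq(200kR)^2.\label{eq:herm-rel}
\end{align}
\end{lemma}

\subsection{Smoothing distant components}

When $R=\infty$, a fitted mean may sit on a data point, at distance about $\sqrt d$ from the true means. A polynomial expansion at this distance would bring back a factor $\log d$, so we treat such components separately. In the setting of Theorem~\ref{thm:unbounded}, let $A$ be the support of $\Gamma^*$, and set
\begin{equation}\label{eq:eta}
\eta=\frac dn\leq\frac1k,\qquad R_0=\sqrt{44\log(e/\eta)} .
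\end{equation}
We call a point $\mu$ \emph{distant} if $\dist(\mu,A)>R_0$.

\begin{lemma}\label{lem:far}
In the setting of Theorem~\ref{thm:unbounded}, for every $t\geq0$, with probability at least $1-e^{-t}$, all distant points $\mu_1,\dots,\mu_k$ satisfy
\[
\sum_{i=1}^n\log\Big(1+\frac{\sum_{j=1}^k\ph_{\mu_j}(X_i)}{\eta\,p^*(X_i)}\Big)\leq8kd+2t .
\]
\end{lemma}

\subsection{Undetectable components}

Both lower bounds come from one construction, in which a light component is hidden in a random direction.

\begin{lemma}\label{lem:hidden}
Let $d\geq2$, $b\geq2$ and $n\geq de^{4b^2}$. There are two-atom distributions $\Gamma_u$ on $B(0,b)$, indexed continuously by $u\in S^{d-1}$, with the following properties.
\begin{enumerate}
\item The distance $\delta=H(p_{\Gamma_u},\ph)$ does not depend on $u$, and $\delta^2\geq cd\log(b)/n$.
\item Let $\P_u$ and $\P_0$ be the laws of $n$ i.i.d.\ observations from $p_{\Gamma_u}$ and from $\ph$, and let $\overline\P$ be the average of $\P_u$ over uniform $u$. The total variation distance between $\overline\P$ and $\P_0$ is at most $1/8$.
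\end{enumerate}
\end{lemma}

\section{Proofs of the smoothing bounds}\label{sec:smoothing}

\subsection{Proof of Proposition~\ref{prop:main} (localized likelihood)}

\paragraph{Prior and posterior distributions.}
Let $N(D)=\binom{m+D}m$ be the dimension of the space of polynomials of degree at most $D$ on $\R^m$. The following lemma is a form of the Kiefer--Wolfowitz theorem~\cite{KW}. It holds for an arbitrary finite set, so we never need to describe the shape of a Hellinger ball in parameter space.

\begin{lemma}\label{lem:design}
Let $S\subset\R^m$ be finite and nonempty. There are a probability measure $\pi$ on $S$ and signed measures $\rho_\theta\ll\pi$, $\theta\in S$, such that for every polynomial $f$ of degree at most $D$,
\[
\int f\,\di\rho_\theta=f(\theta)
\qquad\text{and}\qquad
\int\Big(\frac{\di\rho_\theta}{\di\pi}\Big)^2\di\pi\leq N(D).
\]
\end{lemma}

\begin{proof}
The restrictions to $S$ of these polynomials form a space of dimension $N'\leq N(D)$. Let $v(\theta)\in\R^{N'}$ list the values of a basis at $\theta$. Choose $\pi$ to maximize the determinant of $V=\int vv^\top\di\pi$. The maximum is positive, because $V$ is invertible when $\pi$ is uniform. The derivative of $\log\det V$ in the direction $\delta_\theta-\pi$ equals $v(\theta)^\top V^{-1}v(\theta)-N'$, and it is nonpositive by maximality.

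Let $\rho_\theta$ have density $\theta'\mapsto v(\theta)^\top V^{-1}v(\theta')$ with respect to $\pi$. Then $\int v\,\di\rho_\theta=v(\theta)$, and the square of the density has integral $v(\theta)^\top V^{-1}v(\theta)\leq N'$.
\end{proof}

Let $T$ be a random real polynomial of degree at most $D$. The $\chi^2$ form of the PAC-Bayes change of measure is the Cauchy--Schwarz inequality, so it also applies to signed posteriors. For every $\theta\in S$, it gives
\[
T(\theta)^2=\Big(\int T\,\di\rho_\theta\Big)^2\leq N(D)\int T^2\,\di\pi\leq N(D)\max_S|T|^{3/2}\int|T|^{1/2}\,\di\pi .
\]
Maximizing over $\theta$, we get $\max_S|T|^{1/2}\leq N(D)\int|T|^{1/2}\di\pi$. Since $\pi$ is deterministic,
\begin{equation}\label{eq:pb}
\E\max_{\theta\in S}|T(\theta)|^{1/2}\leq N(D)\max_{\theta\in S}\E|T(\theta)|^{1/2}.
\end{equation}

\paragraph{Reduction to a finite set.}
By Markov's inequality, the proposition follows from
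\begin{equation}\label{eq:goal}
\E\sup_{\theta\in\Theta}e^{\Lambda_n(q_\theta)/2+n\Delta(\theta)/2}\leq(13\kappa L)^me^{2n\eta+3}.
\end{equation}
The quantity under the supremum is a continuous function of the pair $(\theta,\Delta(\theta))$. These pairs form a subset of $\R^{m+1}$, so the supremum can be restricted to a fixed countable set. By monotone convergence, we may then assume that $\Theta$ is finite.

\paragraph{Auxiliary process and control of its moments.}
Define $T_j(\theta)$ by
\[
F_\theta(z)=\prod_{i=1}^n\Big(1+\sum_{\ell\geq1}z^\ell\,\frac{g_{\ell,\theta}(X_i)}{p^*(X_i)}\Big)=\sum_{j\geq0}T_j(\theta)z^j .
\]
By (b), almost surely these series converge absolutely for $|z|\leq4$, and $F_\theta(1)=e^{\Lambda_n(q_\theta)}$. The coefficient $T_j(\theta)$ is a finite sum of products in which the indices $\ell$ add up to $j$. It is therefore a polynomial of degree at most $jL$ in $\theta$.

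Fix an integer $s\geq0$ for which the shell
\[
S_s=\{\theta\in\Theta:s\leq n(\Delta(\theta)+\eta)<s+1\}
\]
is nonempty, and let $\theta\in S_s$. By independence and conditions (a) and (c),
\[
\E F_\theta(1)^{1/2}\leq e^{-n\Delta(\theta)+n\eta}\leq e^{2n\eta-s},
\qquad
\E|F_\theta(z)|\leq e^{\kappa(s+1)}\quad\text{for }|z|=4 .
\]
Cauchy's formula on the circle $|z|=4$ gives $\E|T_j(\theta)|\leq4^{-j}e^{\kappa(s+1)}$. Set $J=3\kappa(s+1)$. Since $\sqrt e/8\leq1/e$, we obtain for every integer $a\geq1$
\begin{equation}\label{eq:tail}
\E|T_{J+a}(\theta)|^{1/2}\leq2^{-a}(\sqrt e/8)^{\kappa(s+1)}\leq2^{-a}e^{-s-1}.
\end{equation}
The auxiliary process on $S_s$ is $U=\sum_{j\leq J}T_j$, which has degree at most $JL$. We have $U(\theta)=F_\theta(1)-\sum_{a\geq1}T_{J+a}(\theta)$, so subadditivity of the square root and~\eqref{eq:tail} yield
\begin{equation}\label{eq:head}
\E|U(\theta)|^{1/2}\leq e^{2n\eta-s}+e^{-s-1}.
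\end{equation}

\paragraph{Bound on the divergence.}
For $y>0$, the binomial formula gives $N(D)y^m\leq(1+y)^{m+D}$, hence $N(D)\leq(1+1/y)^me^{yD}$. With $y=1/(12\kappa L)$, we get for every $a\geq0$
\begin{equation}\label{eq:dim}
N\big((J+a)L\big)\leq(13\kappa L)^me^{(s+1)/4}e^{a/12}.
\end{equation}

\paragraph{Conclusion of the proof.}
We have $F_\theta(1)^{1/2}\leq|U(\theta)|^{1/2}+\sum_{a\geq1}|T_{J+a}(\theta)|^{1/2}$. Apply~\eqref{eq:pb} on $S_s$ to each term. By~\eqref{eq:tail}, \eqref{eq:head} and~\eqref{eq:dim},
\begin{align*}
\E\max_{\theta\in S_s}F_\theta(1)^{1/2}
&\leq(13\kappa L)^me^{(s+1)/4}\Big(e^{2n\eta-s}+e^{-s-1}\sum_{a\geq0}\big(e^{1/12}/2\big)^a\Big)\\
&\leq2(13\kappa L)^me^{(s+1)/4}e^{2n\eta-s},
\end{align*}
because the geometric series is smaller than $e$. On $S_s$, we also have $e^{n\Delta(\theta)/2}\leq e^{(s+1)/2}$. Summing over $s$, and using $2e^{3/4}\sum_{s\geq0}e^{-s/4}<20<e^3$, we obtain~\eqref{eq:goal}.\qed

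\subsection{Proof of Lemma~\ref{lem:far} (distant components)}

Here we use the usual PAC-Bayes inequality, in the following form; see~\cite[Proposition~2.1]{CG}.

\begin{lemma}\label{lem:pacbayes}
Let $\pi$ be a probability measure on a space $\Omega$. Let $Z:\Omega\times\R^d\to[0,\infty]$ be measurable, with $\E e^{Z(\omega,X_1)}\leq e^\eta$ for all $\omega$. For every $t\geq0$, with probability at least $1-e^{-t}$, all probability measures $\rho\ll\pi$ satisfy
\[
\sum_{i=1}^n\int Z(\omega,X_i)\,\rho(\di\omega)\leq n\eta+\KL(\rho\|\pi)+t .
\]
\end{lemma}

\paragraph{Auxiliary process and control of its Laplace transform.}
Let $R_s=2^sR_0$ for integers $s\geq0$. For $v\in\R^d$, define
\[
f_v=\sum_{\nu\in A}\sum_{s\geq0}e^{R_s^2/128}\,\ph_{\nu+R_sv}\,\mathbf 1\Big\{\dist(\nu+R_sv,A)\geq\frac{7R_s}8\Big\}.
\]
The exponential weights will compensate for the smoothing. Summing over $\nu$ and $s$ means that the prior does not have to select a center or a scale. For $\omega=(v_1,\dots,v_k)$, set
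\[
Z(\omega,x)=\frac12\log\Big(1+\frac{\sum_{j=1}^kf_{v_j}(x)}{\eta\,p^*(x)}\Big).
\]
Since $\int\sqrt{\ph_\mu\ph_\nu}=e^{-\|\mu-\nu\|^2/8}$, and the square roots of the weights of $\Gamma^*$ sum to at most $\sqrt k$,
\begin{equation}\label{eq:affinity}
\int\sqrt{\ph_\mu p^*}\leq\sqrt k\,e^{-\dist(\mu,A)^2/8}\qquad\text{for all }\mu\in\R^d .
\end{equation}
As $49/512-1/256\geq1/11$, the choice~\eqref{eq:eta} of $R_0$ gives
\[
\int\sqrt{f_vp^*}\leq k^{3/2}\sum_{s\geq0}e^{-R_s^2/11}=k^{3/2}\sum_{s\geq0}(\eta/e)^{4^{s+1}}\leq k^{3/2}\eta^4 .
\]
Using subadditivity of the square root and $k\leq1/\eta$, we conclude that
\[
\E e^{Z(\omega,X_1)}\leq1+\eta^{-1/2}k^{5/2}\eta^4\leq1+\eta\leq e^\eta .
\]

\paragraph{Prior and posterior distributions.}
Let $\pi$ be the uniform distribution on $B(0,17/8)^k$. Given a distant point $\mu$, let $\nu$ be a nearest point of $A$, and choose $s$ with $R_s<\|\mu-\nu\|\leq2R_s$. Let $\rho_\mu$ be the uniform distribution on the ball with center $(\mu-\nu)/R_s$ and radius $1/8$. This ball is contained in $B(0,17/8)$. Hence, for distant $\mu_1,\dots,\mu_k$, the posterior $\rho=\rho_{\mu_1}\otimes\dots\otimes\rho_{\mu_k}$ satisfies $\KL(\rho\|\pi)=kd\log17$.

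\paragraph{Smoothing.}
If $v$ has law $\rho_\mu$, the point $\mu'=\nu+R_sv$ has mean $\mu$ and satisfies $\|\mu'-\mu\|\leq R_s/8$. In particular $\dist(\mu',A)\geq7R_s/8$, so that $f_v\geq e^{R_s^2/128}\ph_{\mu'}$. For every $x$, it follows that
\[
\log\ph_\mu(x)=\int\Big(\log\ph_{\mu'}(x)+\frac{\|\mu'-\mu\|^2}2\Big)\rho_\mu(\di v)\leq\int\log f_v(x)\,\rho_\mu(\di v).
\]
The function $y\mapsto\log(1+\sum_je^{y_j})$ is convex and increasing in each coordinate. By Jensen's inequality,
\[
\log\Big(1+\frac{\sum_j\ph_{\mu_j}(x)}{\eta\,p^*(x)}\Big)\leq2\int Z(\omega,x)\,\rho(\di\omega).
\]
Sum this over $x=X_1,\dots,X_n$ and apply Lemma~\ref{lem:pacbayes}. The resulting bound is $2(d+kd\log17+t)\leq8kd+2t$.\qed

\section{Proofs of the remaining lemmas}\label{sec:estimates}

\subsection{Proof of Lemma~\ref{lem:mass}}

For a complex function $g$, let $\psi(g)=\min\{|g|^2/p^*,|g|\}$, with $\psi(g)=|g|$ where $p^*=0$. Every complex number $y$ satisfies $|1+y|\leq1+\mathrm{Re}\,y+\min\{|y|^2/2,2|y|\}$. Therefore
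\begin{equation}\label{eq:psi}
\|p^*+g\|_1\leq1+2\int\psi(g)\qquad\text{whenever }\int g=0 .
\end{equation}
We also have $\psi(zg)\leq16\psi(g)$ and $\psi(g+g')\leq4\psi(g)+4\psi(g')$.

For $y\geq0$, considering separately $y\leq\sqrt2$ and $y>\sqrt2$ shows that $\min\{(y^2-1)^2,|y^2-1|\}\leq6(y-1)^2$. Hence $\int\psi(p-p^*)\leq6H^2$, where $H=H(p,p^*)$. By~\eqref{eq:psi}, $\|p^*+z(p-p^*)\|_1\leq1+192H^2$. The first claim follows by the triangle inequality.

For the second claim, note that $\psi(G)\leq4|G|^2/p$ where $p\leq4p^*$. Where $p>4p^*$, we have
\[
\psi(G)\leq|G|\leq\frac{|G|^2}p+\frac p4\leq\frac{|G|^2}p+(\sqrt p-\sqrt{p^*})^2 .
\]
Thus $\int\psi(G)\leq4\|G/\sqrt p\|_2^2+H^2$. Applying~\eqref{eq:psi} to $g=z(p-p^*)+G$ gives the bound $1+776H^2+32\|G/\sqrt p\|_2^2$.\qed

\subsection{Proof of Lemma~\ref{lem:hermite}}

By~\eqref{eq:orth}, $\|u_r\|_{2,\ph}=\|M_r\|/\sqrt{r!}$. Jensen's inequality gives $\ph/p_\Gamma\leq\int(\ph/\ph_\mu)\,\Gamma(\di\mu)$. Computing the Gaussian integrals, we find
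\[
\|p_\Gamma/\ph\|_{2,\ph}\leq e^{R^2/2},\qquad\|\ph/p_\Gamma\|_{2,\ph}\leq e^{3R^2/2}.
\]
By the Cauchy--Schwarz inequality and hypercontractivity,
\begin{equation}\label{eq:weights}
\int u_r^2\,p_\Gamma\leq3^re^{R^2/2}\|u_r\|_{2,\ph}^2,
\qquad
\int\frac{\ph^2u_r^2}{p_\Gamma}\leq3^re^{3R^2/2}\|u_r\|_{2,\ph}^2,
\end{equation}
and the same bounds hold for $\Gamma'$. The second inequality is~\eqref{eq:herm-abs}.

\paragraph{Moments of low order.}
Let $H=H(p_\Gamma,p_{\Gamma'})$. By orthogonality, the Cauchy--Schwarz inequality and~\eqref{eq:weights},
\[
\|u_s\|_{2,\ph}^2=\int u_s(p_\Gamma-p_{\Gamma'})\leq H\Big(2\int u_s^2(p_\Gamma+p_{\Gamma'})\Big)^{1/2}\leq2\cdot3^{s/2}e^{R^2/4}H\|u_s\|_{2,\ph}.
\]
Since $M_0=0$ and $s!\leq s^s$, it follows that
\begin{equation}\label{eq:low}
\|M_s\|\leq K:=2(6k)^ke^{R^2/4}H\qquad\text{for }0\leq s<2k .
\end{equation}

\paragraph{Moments of high order.}
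Let $r\geq2k$, and let $v$ be a unit vector. Let $y_1,\dots,y_{2k}\in[-R,R]$ list the values of $\ip v\mu$ at the atoms of $\Gamma$ and $\Gamma'$, with repetitions allowed. Newton's interpolation formula gives
\[
y^r=\sum_{s=0}^{2k-1}\beta_s\prod_{a=1}^s(y-y_a)\qquad\text{for }y\in\{y_1,\dots,y_{2k}\},
\]
where $\beta_s$ is a divided difference of order $s$ of $y\mapsto y^r$. By the mean value theorem for divided differences, $|\beta_s|\leq\binom rsR^{r-s}$. The absolute values of the coefficients of $\prod_{a\leq s}(y-y_a)$ sum to at most $(1+R)^s$. Substituting $y=\ip v\mu$, integrating against $\Gamma-\Gamma'$ and using~\eqref{eq:low}, we get
\[
|\ip{M_r}{v^{\otimes r}}|\leq K\sum_{s=0}^{2k-1}\binom rsR^{r-s}(1+R)^s\leq K(3R)^r .
\]
By a theorem of Banach~\cite{Ban}, the norm of a symmetric multilinear form on a Euclidean space is attained on the diagonal. Hence every entry of $M_r$, in any orthonormal basis, is at most $K(3R)^r$ in absolute value. The atoms span a space of dimension at most $2k$, so in a suitable basis $M_r$ has at most $(2k)^r$ nonzero entries. Therefore $\|M_r\|\leq K(18kR^2)^{r/2}$.

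Inserting this in~\eqref{eq:herm-abs} and using $r!\geq(r/e)^r$, we obtain
\[
\|\ph u_r/\sqrt{p_\Gamma}\|_2\leq2(6k)^ke^{R^2}\Big(\frac{54ekR^2}r\Big)^{r/2}H .
\]
For $r\geq(200kR)^2$, we have $2(6k)^ke^{R^2}\leq2^r$ and $54ekR^2/r\leq1/256$. This proves~\eqref{eq:herm-rel}.\qed

\subsection{Proof of Lemma~\ref{lem:hidden}}

Let $\eps^2=c_0(d-1)\log(b)/n$, where $c_0\in(0,1]$ is a universal constant chosen below. The assumption on $n$ gives $\eps^2\leq e^{-3b^2}$. Set $w=\eps e^{-b^2/2}$. Let $\xi$ be a random variable equal to $b$ with probability $w$, and to $-b'$ otherwise, where $b'=wb/(1-w)\leq2wb\leq1$. We take for $\Gamma_u$ the law of $\xi u$.

The moments $m_j=\E\xi^j$ satisfy $m_1=0$ and $|m_j|\leq b^{j-1}\E|\xi|=2wb^j$ for $j\geq1$. For even $j$, we also have $m_j\geq wb^j$. By~\eqref{eq:orth},
\begin{equation}\label{eq:cross}
\int\frac{p_{\Gamma_u}p_{\Gamma_{u'}}}\ph=1+\sum_{j\geq2}\frac{m_j^2\ip u{u'}^j}{j!}.
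\end{equation}

\paragraph{Hellinger distance.}
By rotation invariance, $\delta$ does not depend on $u$. Let $f=p_{\Gamma_u}/\ph-1$. Taking $u'=u$ in~\eqref{eq:cross} gives
\[
\eps^2/4\leq w^2(\cosh(b^2)-1)\leq\|f\|_{2,\ph}^2\leq4\eps^2 .
\]
We have $\|\ph_\mu/\ph\|_{3,\ph}=e^{\|\mu\|^2}$ for all $\mu$, and $\|\ph_\mu/\ph-1\|_{3,\ph}\leq C\|\mu\|$ for $\|\mu\|\leq1$. Thus $\|f\|_{3,\ph}\leq w(e^{b^2}+1)+Cb'\leq C\eps e^{b^2/2}$, and so $\|f\|_{3,\ph}^3\leq C\eps^2$. Write $f^2=|\sqrt{1+f}-1|\cdot|f|(\sqrt{1+f}+1)$. The Cauchy--Schwarz inequality gives
\[
\|f\|_{2,\ph}^4\leq\delta^2\big(4\|f\|_{2,\ph}^2+2\|f\|_{3,\ph}^3\big).
\]
Hence $\delta^2\geq c\eps^2$, which is the first claim.

\paragraph{Total variation distance.}
Let $u,u'$ be independent and uniform on the sphere. Set $a=|\ip u{u'}|$ and $Y=-\log(1-a^2)$, so that $Y\geq a^2$. The right-hand side of~\eqref{eq:cross} is at most $1+4\eps^2Q$, where
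\[
Q=e^{-b^2}\big(e^{b^2a}-1-b^2a\big).
\]
If $Y\geq\log b$, then $Q\leq1\leq Y/\log b$. Otherwise $1-a\geq1/(2b)$, and $Q\leq b^4a^2e^{-b^2(1-a)}\leq b^4e^{-b/2}Y$. In both cases, $Q\leq C_1Y/\log b$ for a universal constant $C_1$.

The variable $1-a^2$ has law $\mathrm{Beta}(\frac{d-1}2,\frac12)$, which stochastically dominates $\mathrm{Beta}(\frac{d-1}2,1)$. Thus $(d-1)Y/2$ is stochastically dominated by a standard exponential variable. For $c_0$ small enough,
\[
1+\chi^2(\overline\P\|\P_0)\leq\E(1+4\eps^2Q)^n\leq\E e^{4c_0C_1(d-1)Y}\leq\frac1{1-8c_0C_1}\leq1+\frac1{16}.
\]
The total variation distance is at most $\frac12\chi^2(\overline\P\|\P_0)^{1/2}\leq1/8$.\qed

\section{Proofs of the main results}\label{sec:proofs}

We always apply Proposition~\ref{prop:main} with $\kappa=4000$. Mixtures are parametrized by $\theta=(w_j,\mu_j)_{j\leq k}$, with zero weights allowed, so that $m=k(d+1)\leq2kd$. We will use that $\sum_{\ell\geq2}|z^\ell-z|\,8^{-\ell}\leq1$ when $|z|=4$.

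\subsection{Proof of Theorem~\ref{thm:poly}}

Take $q_\theta=p_\theta$, $\Delta(\theta)=H^2(p_\theta,p^*)/2$ and $\eta=0$. Let $g_{1,\theta}=p_\theta-p^*$, and $g_{\ell,\theta}=0$ for $\ell\geq2$. Conditions (a) and (b) of Proposition~\ref{prop:main} are immediate, and (c) follows from Lemma~\ref{lem:mass} with $G=0$.\qed

\subsection{Proof of Theorem~\ref{thm:bounded}}

Let $\Gamma'$ minimize $H(p_{\Gamma'},p^*)$ over $\G_k(R)$; it exists by compactness. For the mixture $\Gamma$ with parameter $\theta$, write $H=H(p_\Gamma,p^*)$, so that $H(p_\Gamma,p_{\Gamma'})\leq2H$. Take $q_\theta=p_\Gamma$, $\Delta(\theta)=H^2/2$ and $\eta=0$. Then (a) holds.

Let $u_r$ be as in Lemma~\ref{lem:hermite}. For each $x$, it is a polynomial of degree at most $r+1$ in $\theta$, and $p_\Gamma-p_{\Gamma'}=\ph\sum_{r\geq1}u_r$. With $L=\lceil(200kR)^2\rceil$, define
\[
g_{1,\theta}=p_{\Gamma'}-p^*+\ph\sum_{r=1}^{L-1}u_r,\qquad g_{\ell,\theta}=\ph\,u_{L+\ell-2}\quad\text{for }\ell\geq2 .
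\]
The degree of $g_{\ell,\theta}$ is at most $L+\ell-1\leq\ell L$. For $\ell\geq2$, we have $\int g_{\ell,\theta}=0$, and by~\eqref{eq:herm-rel},
\[
\|g_{\ell,\theta}\|_1\leq\|g_{\ell,\theta}/\sqrt{p_\Gamma}\|_2\leq2H\,8^{-\ell}.
\]
This gives (b). For $|z|=4$, write
\[
p^*+\sum_{\ell\geq1}z^\ell g_{\ell,\theta}=p^*+z(p_\Gamma-p^*)+G,\qquad G=\sum_{\ell\geq2}(z^\ell-z)g_{\ell,\theta}.
\]
Then $\int G=0$ and $\|G/\sqrt{p_\Gamma}\|_2\leq2H$. By Lemma~\ref{lem:mass}, the left-hand side has $L^1$ norm at most $1+928H^2$, which gives (c). Since $2m\log(13\kappa L)+6\leq Ckd\log(kR)$, Proposition~\ref{prop:main} yields~\eqref{eq:bounded}.\qed

\subsection{Proof of Theorem~\ref{thm:unbounded}}

Let $A$, $\eta$ and $R_0$ be as in~\eqref{eq:eta}. Label each mean $\mu_j$ of a mixture either as distant, or by a point $\nu_j\in A$ with $\|\mu_j-\nu_j\|\leq R_0$. Up to the order of the components, there are at most $\binom{2k}k\leq4^k$ labelings. Fix one of them, let $\Theta$ be the set of parameters compatible with it, and let $I$ be the set of indices not labeled as distant. For $\theta\in\Theta$, with mixing distribution $\Gamma$ and $H=H(p_\Gamma,p^*)$, set
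\[
q_\theta=\eta p^*+\sum_{j\in I}w_j\ph_{\mu_j},\qquad\Delta(\theta)=\frac{H^2}4 .
\]
Since $q_\theta\geq\eta p^*$, we have
\begin{equation}\label{eq:split}
p_\Gamma\leq q_\theta\Big(1+\frac{\sum_{j\notin I}\ph_{\mu_j}}{\eta p^*}\Big).
\end{equation}
Lemma~\ref{lem:far} controls the second factor, since adding distant points only increases it. We check the conditions of Proposition~\ref{prop:main} for the first factor.

\paragraph{Condition (a).}
Let $q=p_\Gamma+\eta p^*\geq q_\theta$. As $H^2(q,p_\Gamma)\leq\eta$, the triangle inequality gives $H^2(q,p^*)\geq H^2/2-\eta$. Hence
\[
\int\sqrt{q_\theta p^*}\leq\int\sqrt{qp^*}=1+\frac\eta2-\frac{H^2(q,p^*)}2\leq1-\Delta(\theta)+\eta .
\]

\paragraph{Conditions (b) and (c).}
Let $w=\sum_{j\notin I}w_j$. By the Cauchy--Schwarz inequality and~\eqref{eq:affinity},
\[
1-\frac{H^2}2=\int\sqrt{p_\Gamma p^*}\leq\sqrt{1-w}+k^{3/2}e^{-R_0^2/8}\leq1-\frac w2+\eta .
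\]
Thus $\|q_\theta-p_\Gamma\|_1\leq\eta+w\leq H^2+3\eta$. We now expand each component of index $j\in I$ around its label:
\[
\sum_{j\in I}w_j\ph_{\mu_j}=\sum_{r\geq0}v_r,\qquad v_r(x)=\sum_{j\in I}w_j\,\ph_{\nu_j}(x)\,h_r(\mu_j-\nu_j,x-\nu_j).
\]
For each $x$, $v_r(x)$ has degree at most $r+1$ in $\theta$. Let $L=\lceil700R_0^2\rceil$, so that $2^{-L}\leq\eta$. By~\eqref{eq:orth}, for $r\geq L$,
\[
\|v_r\|_1\leq\frac{R_0^r}{\sqrt{r!}}\leq\Big(\frac{eR_0^2}r\Big)^{r/2}\leq16^{-r}\leq\eta\,8^{-r}.
\]
Define $g_{1,\theta}=(\eta-1)p^*+\sum_{r=0}^{L-1}v_r$, and $g_{\ell,\theta}=v_{L+\ell-2}$ for $\ell\geq2$. These functions have the required degrees and satisfy (b). For $|z|=4$, we have $p^*+\sum_\ell z^\ell g_{\ell,\theta}=p^*+z(p_\Gamma-p^*)+G$, where
\[
G=z(q_\theta-p_\Gamma)+\sum_{\ell\geq2}(z^\ell-z)g_{\ell,\theta},\qquad\|G\|_1\leq4H^2+13\eta .
\]
Lemma~\ref{lem:mass} bounds the $L^1$ norm by $1+804H^2+13\eta$, which gives (c).

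\paragraph{Conclusion of the proof.}
Apply Proposition~\ref{prop:main} to every labeling, with $t+\log(2\cdot4^k)$ in place of $t$, and Lemma~\ref{lem:far} with $t+\log2$ in place of $t$. By a union bound and~\eqref{eq:split}, with probability at least $1-e^{-t}$, all $\Gamma\in\G_k(\infty)$ satisfy
\[
\Lambda_n(p_\Gamma)+\frac n4H^2(p_\Gamma,p^*)\leq4kd\log(13\kappa L)+Ckd+4t .
\]
Since $L\leq C\log(en/d)$ and $\log\log16\geq1$, the theorem follows.\qed

\subsection{Proof of Corollary~\ref{cor:minimax}}

The upper bound follows by integrating the tail bound of Theorem~\ref{thm:bounded} if $\lambda=\log R$, and that of Theorem~\ref{thm:unbounded} otherwise.

For the lower bound, suppose first that $n/d<e^{16}$. Then $\lambda\leq C$, and the classical bound $cd/n$ for a single Gaussian with mean in the unit ball suffices. Otherwise, apply Lemma~\ref{lem:hidden} with $b=\min\{R,\frac12\sqrt{\log(n/d)}\}\geq2$, so that $\log b\geq c\lambda$. For an estimator $\wh p$, let $E=\{H(\wh p,\ph)\geq\delta/2\}$. Outside $E$, we have $H(\wh p,p_{\Gamma_u})\geq\delta/2$ for all $u$. Since $\P_0(E)+\overline\P(E^c)\geq7/8$, the maximal risk of $\wh p$ is at least $\frac7{16}\cdot\frac{\delta^2}4\geq cd\lambda/n$.\qed

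\subsection{Proof of Theorem~\ref{thm:mixing}}

Let $k_0=\lfloor k/2\rfloor$ and $\tau=(d/n)^{1/(4k_0)}\leq1$. Let $\alpha$ be the uniform distribution on $\{\tau/k,2\tau/k,\dots,\tau\}$, and take $\Gamma^*=\alpha\otimes\delta_0$ on $\R\times\R^{d-1}$. Gaussian quadrature provides a distribution $\alpha_0$ on $[0,\tau]$ with $k_0$ atoms and the same moments as $\alpha$ up to order $2k_0-1$. Let $f$ and $f_0$ be the one-dimensional mixture densities of $\alpha$ and $\alpha_0$.

Let $b\geq2$ be a constant depending only on $k$, chosen below, and take $C_k=e^{4b^2}$. Let $\Gamma_u$ and $\delta$ be given by Lemma~\ref{lem:hidden} in dimension $d-1$. Then $\alpha_0\otimes\Gamma_u\in\G_k(b+1)\subset\G_k(R)$. Writing $X_i=(X_i',X_i'')\in\R\times\R^{d-1}$, we have
\begin{equation}\label{eq:factor}
\Lambda_n(p_{\alpha_0\otimes\Gamma_u})=\sum_{i=1}^n\log\frac{f_0(X_i')}{f(X_i')}+\log V_u,
\qquad V_u=\prod_{i=1}^n\frac{p_{\Gamma_u}(X_i'')}{\ph(X_i'')}.
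\end{equation}

\paragraph{Cost of using fewer atoms.}
The moments of order $r$ of $\alpha$ and $\alpha_0$ differ by at most $\tau^r$, and agree for $r<2k_0$. By~\eqref{eq:herm-abs} with radius $e$,
\[
\int\frac{(f-f_0)^2}{f_0}\leq C\Big(\sum_{r\geq2k_0}\frac{3^{r/2}\tau^r}{\sqrt{r!}}\Big)^2\leq C\tau^{4k_0}=\frac{Cd}n .
\]
Hence $\E\prod_if(X_i')/f_0(X_i')\leq e^{Cd}$. By Markov's inequality, the sum in~\eqref{eq:factor} is at least $-Cd$ with probability at least $7/8$.

\paragraph{Gain from fitting noise.}
The sample $(X_i'')_{i\leq n}$ has law $\P_0$. Let $E=\{\sup_uV_u\leq e^{n\delta^2/2}\}$. For every $u$,
\[
\P_u(E)=\E[V_u\mathbf 1_E]\leq e^{n\delta^2/4}\,\E V_u^{1/2}=e^{n\delta^2/4}(1-\delta^2/2)^n\leq e^{-n\delta^2/4}.
\]
By Lemma~\ref{lem:hidden}, $n\delta^2\geq cd\log b$, and $\P_0(E)\leq1/8+e^{-n\delta^2/4}\leq1/4$ if $b$ is large enough. With probability at least $5/8$, some $u$ therefore satisfies
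\begin{equation}\label{eq:gain}
\Lambda_n(p_{\alpha_0\otimes\Gamma_u})\geq cd\log b-Cd .
\end{equation}

\paragraph{Conclusion of the proof.}
By Theorem~\ref{thm:bounded}, with probability at least $7/8$, all $\Gamma\in\G_k(e)$ satisfy $\Lambda_n(p_\Gamma)\leq Ckd\log(ek)$. Choose $b$ so that the right-hand side of~\eqref{eq:gain} exceeds this bound. Then, with probability at least $1/2$, no maximizer $\wh\Gamma_n$ belongs to $\G_k(e)$. Each maximizer thus has at most $k-1$ atoms in $B(0,e)$.

The $k$ open balls of radius $\tau/(2k)$ around the atoms of $\Gamma^*$ are disjoint and contained in $B(0,e)$, so one of them contains no atom of $\wh\Gamma_n$. Any coupling must move the mass $1/k$ at its center by at least $\tau/(2k)$. Hence $W_1(\wh\Gamma_n,\Gamma^*)\geq\tau/(2k^2)$.\qed

\end{document}
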